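\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A Nearly Sharp Minkowski Inequality in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the problem of minimising the $L^1$ norm of the mean curvature vector $H$ among closed surfaces of area $\A$ immersed in $\R^n$. We show that $\int |H| \geq \pi \sqrt{\A}$ for every topological type and every codimension, and that in $\R^4$ the constant can be raised to $\sqrt{3\pi^3/8} \approx 3.41$. The round sphere has the value $2\sqrt{\pi} \approx 3.54$, while the sharp Michael--Simon inequality gives the lower bound $\sqrt{\pi} \approx 1.77$. Our bounds are therefore within $12\%$ of optimal in general and within $4\%$ in $\R^4$. We do not decide whether the sphere is a minimiser. The proof combines a count of the components cut off by half-spaces with estimates for the Gaussian measure.
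\end{abstract}

{\small \textbf{\textit{MSC---}} 49Q10, 52A40, 53A07, 53C42}

\section{Introduction}\label{sec:intro}

A closed surface of given area cannot have small mean curvature, and it is a classical problem to say exactly how much it must have. For an immersion $f : \Sigma \to \R^n$ of a closed surface, with induced measure $\mu$ and mean curvature vector $H$, we write
\[
\A[f] = \int_\Sigma 1 \dd\mu, \qquad \M[f] = \int_\Sigma |H| \dd\mu
\]
for the area and the \textit{total absolute mean curvature}. We normalise $H$ as half the trace of the second fundamental form, so that $|H| = 1$ on the unit sphere. By the inequality $\int |H|^2 \dd\mu \geq 4\pi$ of Willmore and Chen \cite{Chen}, the round sphere minimises the $L^p$ norm of $H$ at fixed area whenever $2 \leq p \leq \infty$, in any codimension. The strongest statement of this kind is the one for $p = 1$,
\begin{equation}\label{eq:minkowski}
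\M[f] \geq 2\sqrt{\pi}\, \sqrt{\A[f]},
\end{equation}
which Minkowski \cite{Minkowski} proved for convex surfaces in $\R^3$.

Removing convexity took a long time even in $\R^3$. Inequality \eqref{eq:minkowski} was obtained for star-shaped mean-convex surfaces by Guan \& Li \cite{GuanLi}, for outward minimising surfaces by Huisken (see \cite{GuanLi, AFM}), and for axisymmetric spheres by Dalphin, Henrot, Masnou \& Takahashi \cite{DHMT}. Very recently it has been proved for all closed embedded surfaces in $\R^3$, by Li \& Li \cite{LiLi}, by Luo \& Wei \cite{LuoWei}, and in \cite{SharpTotal}. The proof in \cite{LiLi} uses potential theory on the sphere of normal directions. The other two replace the enclosed domain by a suitable hull, as does Topping's proof \cite{Topping26} of his diameter conjecture for embedded surfaces.

To the best of our knowledge, the only lower bounds for $\M[f]/\sqrt{\A[f]}$ available for general surfaces in higher codimension come from the Sobolev inequality of Allard \cite{Allard} and Michael \& Simon \cite{MichaelSimon}. The explicit version in \cite{Topping08} has the constant $\sqrt{\pi/2}$. Brendle's theorem \cite{Brendle} gives $\sqrt{2\pi/(n-2)}$ for $n \geq 4$, and sharp Sobolev inequalities for surfaces of arbitrary codimension have recently appeared in \cite{AllCodim}. The sharp form of the Michael--Simon inequality is modelled on the flat disc, however, and for a closed surface it yields $\sqrt{\pi}$, half of the constant in \eqref{eq:minkowski}.

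There is a real obstruction to doing much better by such methods. The unit disc with multiplicity two is a varifold limit of closed surfaces. It has area $2\pi$, and its first variation has total mass $4\pi$, which corresponds to $\M = 2\pi$. Thus no argument that applies to the first variation of such limits can produce a constant above $\sqrt{2\pi} \approx 2.51$.

The problem we consider is the following. For $n \geq 4$, determine
\[
C_n = \inf \frac{\M[f]}{\sqrt{\A[f]}},
\]
where the infimum runs over all closed surfaces $\Sigma$ and all $C^2$ immersions $f : \Sigma \to \R^n$. We do not require $\Sigma$ to be connected or orientable, or $f$ to be an embedding. The round sphere shows that $C_n \leq 2\sqrt{\pi} = 3.544\ldots$, and the natural conjecture is that equality holds. Our main result passes the obstruction above and closes most of the gap.

\begin{thm}\label{thm:main}
Let $f : \Sigma \to \R^n$ be a $C^2$ immersion of a closed surface. Then the following statements hold.

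\noindent 1) For every $n$,
\begin{equation}\label{eq:main1}
\M[f] \geq \pi \sqrt{\A[f]}.
\end{equation}
2) If $n = 4$, then
\begin{equation}\label{eq:main2}
\M[f] \geq \sqrt{\frac{3\pi^3}{8}}\, \sqrt{\A[f]}.
\end{equation}
In particular, $3.141 < C_n < 3.545$ for all $n \geq 4$, and $C_4 > 3.409$.
\end{thm}

The theorem falls short of the conjectured value $C_n = 2\sqrt{\pi}$, which remains open for every $n \geq 4$. Remark \ref{rem:loss} identifies where the argument loses.

Our proof builds on the method of Li \& Li \cite{LiLi}. For a domain in $\R^3$ they count the components cut off by half-spaces, obtaining a function $W$ on $S^2$ which lies above the support function, and they bound $\Delta W + 2W$ from above in terms of the mean curvature. They conclude with an obstacle problem, Hilbert's spectral inequality, and the fact that a suitably centred support function on $S^2$ never exceeds twice its mean. We use the same kind of function, defined from the surface itself since there is no enclosed domain.

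The main new difficulty is that their last ingredient fails for $n \geq 4$: for a line segment, the ratio of the maximum of the support function to its mean on $S^{n-1}$ grows like $\sqrt{n}$. We therefore truncate $W$ at a level which may be far below its maximum. This discards part of the area, but the part discarded is controlled by a Gaussian tail, because each point of the surface contributes along a whole normal space of codimension two. The same tail forces a deficit in the Gaussian Poincar\'e inequality, and we show that the deficit pays for the loss.

The paper is organised as follows. In Section \ref{sec:component} we construct $W$ and prove the differential inequality that it satisfies. In Section \ref{sec:gauss} we choose the truncation, compare the loss with the deficit, and prove the first part of Theorem \ref{thm:main}. In Section \ref{sec:four} we prove the second part.

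\section{The Component Function}\label{sec:component}

\subsection{Reductions; A Measure on the Normal Bundle}\label{subsec:measure}

Both $\M$ and $\A$ are additive over components and the square root is subadditive, so we assume from now on that $\Sigma$ is connected. By the Nash--Tognoli theorem \cite[Chapter 14]{BCR} we may take $\Sigma$ to be a nonsingular real algebraic surface in some Euclidean space. Polynomial maps are then dense in $C^2(\Sigma,\R^n)$, and $\M$ and $\A$ are continuous on the open set of $C^2$ immersions. We may therefore also assume that $f$ is a polynomial map.

We write $t^\pm = \max(\pm t, 0)$. Since $\Delta_\Sigma f = 2H$, integrating $\Delta_\Sigma |f|^2$ gives Minkowski's formula
\begin{equation}\label{eq:minkformula}
\A[f] = - \int_\Sigma H \cdot f \dd\mu .
\end{equation}

Let $N_x \subset \R^n$ be the normal space at $x \in \Sigma$, and let $N = \{(x,u) : u \in N_x\}$ be the normal bundle. We denote the standard Gaussian probability measures on $\R^n$ and on $N_x$ by $\gamma$ and $\gamma_x$ respectively. Define a measure $\nu$ on $N$ by
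\[
\int_N F \dd\nu = \frac{1}{\pi} \int_\Sigma \int_{N_x} F(x,u)\, (H(x) \cdot u)^- \dd\gamma_x(u) \dd\mu(x).
\]
If $\theta : \R \to \R$ is odd, Lipschitz and piecewise smooth, then the symmetry $u \mapsto -u$ and Gaussian integration by parts show that
\begin{equation}\label{eq:odd}
\int_{N_x} \theta(f \cdot u)\, (H \cdot u)^- \dd\gamma_x = -\frac12 \int_{N_x} \theta(f \cdot u)\, H \cdot u \dd\gamma_x = -\frac{H \cdot f}{2} \int_{N_x} \theta'(f \cdot u) \dd\gamma_x .
\end{equation}
The measure $\nu$ records both of our functionals:
\begin{equation}\label{eq:moments}
\nu(N) = \frac{\M[f]}{\pi\sqrt{2\pi}}, \qquad \int_N f \cdot u \dd\nu = \frac{\A[f]}{2\pi}.
\end{equation}
The first identity is immediate, and the second follows from \eqref{eq:minkformula} and \eqref{eq:odd} with $\theta(t) = t$.

The goal of this section is the following statement. For embedded surfaces in $\R^3$ it corresponds to \cite[Theorem 7.9]{LiLi}. We give a full proof.

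\begin{prop}\label{prop:super}
There is a Lipschitz function $W : \R^n \to \R$, positively homogeneous of degree one, such that
\begin{equation}\label{eq:above}
W(u) \geq f(x) \cdot u \qquad \text{for all } x \in \Sigma,\ u \in \R^n,
\end{equation}
and such that every Lipschitz function $v : \R^n \to [0,\infty)$ satisfies
\begin{equation}\label{eq:super}
\int_{\R^n} \left( W v - DW \cdot Dv \right) \mathrm{d}\gamma \leq \int_N v(u) \dd\nu .
\end{equation}
\end{prop}

\begin{rem}\label{rem:translate}
For $a \in \R^n$, all of these properties persist if we replace $f$ by $f - a$ and $W(u)$ by $W(u) - a \cdot u$. Indeed $\nu$ does not change, and $\int \big( (a \cdot u) v - a \cdot Dv \big) \dd\gamma = 0$.
\end{rem}

\subsection{Height Functions}\label{subsec:height}

For $u \in \R^n$ let $g_u = u \cdot f$ be the height function. Its critical points correspond to the fibre over $u$ of the map
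\[
G : N \to \R^n, \qquad G(x,u) = u .
\]
The Hessian $B = B(x,u)$ of $g_u$ at a critical point $x$ is the component of the second fundamental form along $u$. Thus $\operatorname{tr} B = 2H \cdot u$. The Jacobian of $G$ with respect to $\mathrm{d}\mu(x) \dd u$ is $|\det B|$, as in the work of Chern \& Lashof \cite{ChernLashof}.

Let $S$ be the set of $u$ for which $g_u$ has a degenerate critical point, and let $S' \subset S$ be the set of $u$ for which it has infinitely many critical points.

\begin{lem}\label{lem:algebraic}
The set $S$ is closed, and $S$ and $S'$ are semialgebraic with $\dim S \leq n-1$ and $\dim S' \leq n-2$. There is a number $k$ such that $g_u$ has at most $k$ critical points whenever $u \notin S'$.
\end{lem}

\begin{proof}
The map $G$ is proper and semialgebraic. It is surjective, since every $g_u$ attains a maximum. By Sard's theorem, the analytic function $\det B$ is therefore not identically zero on the connected $n$-manifold $N$. Its zero set $Z$ has dimension at most $n-1$, and so does the closed set $S = G(Z)$.

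Hardt's theorem \cite[Theorem 9.3.2]{BCR} states that the target of a continuous semialgebraic map has a finite semialgebraic partition such that, over each piece, the map is semialgebraically equivalent to the projection of a product. Applied to $G$, it shows that $S'$ is semialgebraic and provides $k$. If $u \in S'$, then $G^{-1}(u)$ has positive dimension and its non-isolated points lie in $Z$. Hence $\dim S' + 1 \leq \dim Z$.
\end{proof}

\subsection{Counting Components}\label{subsec:count}

Fix $k$ as in Lemma \ref{lem:algebraic}. Given $g \in C^0(\Sigma)$ and $P = (p_1, \dots, p_k) \in \Sigma^k$, let $\beta_P(t)$ be the number of connected components of $\{g > t\}$ which contain at least one of the points $p_i$. For any $t_0 < \min g$ we set
\[
\W(g) = \sup_{P \in \Sigma^k} \left( t_0 + \int_{t_0}^\infty \beta_P(t) \dd t \right).
\]
This does not depend on $t_0$, because $\Sigma$ is connected. It is a variant of the total persistence of $g$ in degree zero (cf. \cite{CEHM}).

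\begin{lem}\label{lem:basic}
The functional $\W$ is positively homogeneous of degree one and invariant under homeomorphisms of $\Sigma$. It satisfies $\W(g) \geq \max g$ and
\begin{equation}\label{eq:lip}
|\W(g) - \W(\tilde g)| \leq (2k-1) \lVert g - \tilde g \rVert_{L^\infty}.
\end{equation}
If $g \in C^1(\Sigma)$ has at most $k$ critical points, and $\beta_g(t)$ is the number of all components of $\{g > t\}$, then
\begin{equation}\label{eq:allcomponents}
\W(g) = t_0 + \int_{t_0}^\infty \beta_g(t) \dd t .
\end{equation}
\end{lem}

\begin{proof}
Homogeneity and invariance are clear. Taking every $p_i$ to be the same maximum point gives $\W(g) \geq \max g$.

For $i \geq 2$, let $d_i$ be the supremum of all $t$ such that $p_i$ lies in the same component of $\{g > t\}$ as one of $p_1, \dots, p_{i-1}$. Counting each component by the first of the points $p_i$ that it contains, we find that
\[
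t_0 + \int_{t_0}^\infty \beta_P(t) \dd t = g(p_1) + \sum_{i=2}^k \big( g(p_i) - d_i \big).
\]
Each of the $2k-1$ numbers $g(p_i)$ and $d_i$ is a $1$-Lipschitz function of $g$ in the uniform norm. This proves \eqref{eq:lip}.

Finally, every component of $\{g > t\}$ contains a local maximum of $g$. Any $P$ which includes all the local maxima therefore realises the supremum and gives \eqref{eq:allcomponents}.
\end{proof}

The next lemma is a one-sided estimate for the variation of $\W$. It allows degenerate critical points and coinciding critical values.

\begin{lem}\label{lem:tree}
Let $g = g_u$ with $u \notin S'$, and let $p_1, \dots, p_l$ be the local maxima of $g$. There are critical points $q_1, \dots, q_{l-1}$ with the following property. For every open neighbourhood $U$ of the critical set there exists $\varepsilon > 0$ such that
\begin{equation}\label{eq:onesided}
\W(g + \chi) \leq \W(g) + \sum_{i=1}^{l} \chi(p_i) - \sum_{j=1}^{l-1} \chi(q_j)
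\end{equation}
whenever $\chi$ is locally constant on $U$ and $\lVert \chi \rVert_{C^1} < \varepsilon$. If $u \notin S$, then the $q_j$ are distinct saddle points.
\end{lem}

\begin{proof}
By a \textit{bridge} we mean a continuous path $\alpha : [-1,1] \to \Sigma$ between two local maxima such that $\alpha(0)$ is a critical point and $g(\alpha(s)) > g(\alpha(0))$ for $s \neq 0$. Its \textit{height} is $g(\alpha(0))$. We claim that two local maxima in the same component of $\{g > t\}$ are joined by a chain of bridges of height greater than $t$.

We use induction on the number of critical values above $t$. If there are none, the claim is vacuous. Otherwise let $t_1$ be the smallest of them. The two maxima lie in one component of $\{g \geq t'\}$ for $t'$ slightly larger than $t$, and hence for all $t' \in (t,t_1)$, as this interval contains no critical value. A decreasing intersection of compact connected sets is connected, so they lie in one component of $\{g \geq t_1\}$.

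The set $\{g \geq t_1\}$ consists of the closures of the finitely many components of $\{g > t_1\}$, together with the local maxima at level $t_1$, which are isolated points of it. Suppose that the closures of two different components meet at $q$. Then $q$ is a critical point at level $t_1$. By the curve selection lemma \cite[Theorem 2.5.5]{BCR}, any point in the closure of a semialgebraic set is the endpoint of a path which otherwise lies in that set. So $q$ can be reached from within each of the two components, and extending the two paths to local maxima gives a bridge of height $t_1$. Together with the induction hypothesis at level $t_1$, this proves the claim.

Now go through the heights in decreasing order, selecting bridges for as long as this can be done without creating a cycle in the graph with vertices $p_1, \dots, p_l$. We obtain bridges $\alpha_1, \dots, \alpha_{l-1}$ which form a tree. For every $t$, those of height greater than $t$ connect any two maxima in the same component of $\{g > t\}$. Setting $q_j = \alpha_j(0)$, we therefore have
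\[
\beta_g(t) = \# \{ i : g(p_i) > t \} - \# \{ j : g(q_j) > t \}.
\]

Let $\tilde g = g + \chi$. If $\varepsilon$ is small, then $\tilde g$ has the same critical points and the same local maxima as $g$, and its minimum along $\alpha_j$ is still attained at $q_j$. Each component of $\{\tilde g > t\}$ contains some $p_i$, and the selected bridges contained in this set form a forest. Hence
\[
\beta_{\tilde g}(t) \leq \# \{ i : \tilde g(p_i) > t \} - \# \{ j : \tilde g(q_j) > t \}.
\]
Integrating the last two formulas and using \eqref{eq:allcomponents} gives \eqref{eq:onesided}.

Suppose finally that $g$ is a Morse function. The ends of $\alpha_j$ lie in different components of $\{g > g(q_j)\}$, since otherwise the tree would contain a cycle. So $q_j$ is not a local minimum, and it is not a local maximum by the definition of a bridge. A nondegenerate saddle has only two ascending sectors, so two selected bridges through the same saddle would also create a cycle.
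\end{proof}

\subsection{The Differential Inequality}\label{subsec:diffineq}

\begin{proof}[Proof of Proposition \ref{prop:super}]
Set $W(u) = \W(g_u)$. By Lemma \ref{lem:basic}, this function is Lipschitz and homogeneous and satisfies \eqref{eq:above}. On $\R^n \setminus S$ define the continuous functions
\[
\Lambda(u) = \sum_{(x,u) \in G^{-1}(u)} \frac{2 (H \cdot u)^-}{|\det B|}, \qquad \Gamma(u) = \sum_{(x,u) \in G^{-1}(u)} \frac{|B|}{|\det B|}.
\]
By the area formula, both are locally integrable on $\R^n$. On $N_x$, the density of $\gamma$ is $1/(2\pi)$ times the density of $\gamma_x$, so the area formula also gives
\begin{equation}\label{eq:areaformula}
\int_{\R^n} v \Lambda \dd\gamma = \int_N v(u) \dd\nu
\end{equation}
for all continuous $v \geq 0$. We will show that $\Delta W \leq \Lambda$ on $\R^n$ in the sense of distributions.

\medskip
\noindent \textit{Step 1: nondegenerate directions.} Let $u_0 \notin S$. For $u$ near $u_0$, the critical points $x_i(u)$ of $g_u$ and the critical values $h_i(u) = u \cdot f(x_i(u))$ are smooth functions of $u$, and $Dh_i = f(x_i)$. Differentiating the equation $u \cdot \mathrm{d}f(x_i(u)) = 0$ shows that
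\[
D^2 h_i(e,e) = - B^{-1}(e^\top, e^\top),
\]
where $e^\top$ is the part of $e \in \R^n$ tangent to the surface at $x_i$. As $B$ is a $2 \times 2$ matrix, it follows that
\[
\Delta h_i = - \frac{2 H \cdot u}{\det B}, \qquad |D^2 h_i| = \frac{|B|}{|\det B|}.
\]
Consequently $\Delta h_i$ at a local maximum, and $-\Delta h_i$ at a saddle, are both at most $2(H \cdot u)^-/|\det B|$.

The Morse lemma with parameters provides diffeomorphisms $\Theta_u$ of $\Sigma$, converging smoothly to the identity as $u \to u_0$, such that $\chi = g_u \circ \Theta_u - g_{u_0}$ equals the constant $h_i(u) - h_i(u_0)$ on a fixed neighbourhood of each $x_i(u_0)$. Lemma \ref{lem:tree} then shows that for $u$ near $u_0$,
\[
W(u) \leq W(u_0) + \sum_{i \in I} \big( h_i(u) - h_i(u_0) \big) - \sum_{j \in I'} \big( h_j(u) - h_j(u_0) \big),
\]
where $I$ labels the local maxima and $I'$ labels a set of distinct saddles.

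Thus $W$ is touched from above at $u_0$ by a smooth function whose Laplacian there is at most $\Lambda(u_0)$, and whose second derivative in any unit direction is at most $\Gamma(u_0)$. Inequalities which hold in this barrier sense also hold in the sense of distributions, by the maximum principle (cf. \cite{Calabi}). We conclude that $\Delta W \leq \Lambda$ on $\R^n \setminus S$, and that $W'' \leq \Gamma$ along any open line segment in $\R^n \setminus S$.

\medskip
\noindent \textit{Step 2: degenerate directions.} Let $u_0 \in S \setminus S'$ and let $e$ be a unit vector. With $p_i$ and $q_j$ as in Lemma \ref{lem:tree}, set $\ell = \sum_i g_e(p_i) - \sum_j g_e(q_j)$. Given $\delta > 0$, choose a smooth function $\chi$ with $\lVert \chi - g_e \rVert_{L^\infty} \leq \delta$ which equals the constant $g_e(q)$ near each critical point $q$ of $g_{u_0}$. For small $|s|$, inequalities \eqref{eq:lip} and \eqref{eq:onesided} give
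\[
W(u_0 + se) \leq \W(g_{u_0} + s\chi) + (2k-1)\delta |s| \leq W(u_0) + s\ell + (2k-1)\delta |s| .
\]
Since $\ell$ does not depend on $\delta$,
\begin{equation}\label{eq:superdiff}
W(u_0 + se) \leq W(u_0) + s\ell + o(|s|) \qquad \text{as } s \to 0 .
\end{equation}

\medskip
\noindent \textit{Step 3: removal of $S$.} Fix a unit vector $e$. By Lemma \ref{lem:algebraic} and Fubini's theorem, almost every line parallel to $e$ misses $S'$, meets $S$ in a finite set, and has $\Gamma$ locally integrable along it. On such a line, subtract from $W$ a second primitive of $\Gamma$. The difference is concave between consecutive points of $S$ by Step 1. At each point of $S$, its right derivative is at most its left derivative by \eqref{eq:superdiff}. It is therefore concave on the whole line.

Hence $\partial_e^2 W \leq \Gamma$ on $\R^n$, and summing over a basis gives $\Delta W \leq n\Gamma$. In particular, $\Delta W$ is a Radon measure whose restriction to the null set $S$ is nonpositive. Combined with Step 1, this proves that $\Delta W \leq \Lambda$ on $\R^n$.

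We test this inequality with the product of the Gaussian density and a nonnegative $v \in C_c^\infty(\R^n)$. Euler's identity $u \cdot DW = W$ and equation \eqref{eq:areaformula} then give \eqref{eq:super}. The case of a Lipschitz function $v$ follows by cutting off and mollifying, since $\gamma$ and $\nu$ have finite moments of all orders.
\end{proof}

\section{Gaussian Estimates}\label{sec:gauss}

Throughout this section we write
\[
\rho(t) = \frac{e^{-t^2/2}}{\sqrt{2\pi}}, \qquad Q(\tau) = \int_\tau^\infty \rho(t) \dd t, \qquad \kappa(\tau) = 1 - 2Q(\tau).
\]
Thus $\kappa(\tau)$ is the Gaussian measure of $(-\tau,\tau)$.

\subsection{Choice of Origin and Truncation Level}\label{subsec:choice}

We will apply \eqref{eq:super} to the function $(c - W)^+$. The level $c$ and the position of the origin are selected by an auxiliary minimisation problem. Let $K$ denote the convex hull of $f(\Sigma)$.

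\begin{lem}\label{lem:choice}
After a translation as in Remark \ref{rem:translate}, we have $0 \in K$, and there exists $c > 0$ such that $v = (c - W)^+$ satisfies
\begin{equation}\label{eq:choice}
\int_{\R^n} v \dd\gamma = \frac{c}{2}, \qquad \int_{\R^n} v(u)\, y \cdot u \dd\gamma(u) \geq 0 \quad \text{for all } y \in K .
\end{equation}
\end{lem}

\begin{proof}
For $a \in K$ and $c \geq 0$, consider the $C^1$ function
\[
\Psi(a,c) = \int_{\R^n} \big( (c - W(u) + a \cdot u)^+ \big)^2 \dd\gamma(u) - \frac{c^2}{2}.
\]
By Jensen's inequality, $\Psi \to \infty$ uniformly in $a$ as $c \to \infty$. So $\Psi$ attains its minimum.

By \eqref{eq:above} we have $\Psi(a,0) = 0$ for all $a \in K$. If $a \pm b$ are two distinct points of $f(\Sigma)$, then $W(u) - a \cdot u \geq |b \cdot u|$, and so
\[
\Psi(a,c) \leq c^2 \left( \gamma( \{ |b \cdot u| < c \} ) - \frac12 \right) < 0
\]
for small $c > 0$. Any minimiser $(a,c)$ therefore has $c > 0$. We translate so that $a = 0$. The conditions \eqref{eq:choice} then state that $\partial_c \Psi = 0$ and that the derivative of $\Psi$ in $a$ along any $y \in K$ is nonnegative.
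\end{proof}

For the rest of the section we fix this origin and these $c$ and $v$, and we set
\[
R = \max_\Sigma |f|, \qquad \tau = \frac{c}{R}.
\]
Note that $W \geq 0$, because $0 \in K$.

\subsection{The Cost of Truncation}\label{subsec:cost}

By \eqref{eq:moments} and \eqref{eq:above}, the integral of $W$ with respect to $\nu$ is at least $\A[f]/(2\pi)$. Truncation reduces this bound by at most the factor $\kappa(\tau)$.

\begin{lem}\label{lem:cost}
We have
\[
\int_N \min(W(u), c) \dd\nu \geq \kappa(\tau)\, \frac{\A[f]}{2\pi}.
\]
\end{lem}

\begin{proof}
In view of \eqref{eq:minkformula}, it suffices to show that at each $x \in \Sigma$,
\begin{equation}\label{eq:pointwise}
\int_{N_x} \min(W,c)\, (H \cdot u)^- \dd\gamma_x \geq - \frac{\kappa(\tau)}{2}\, H \cdot f .
\end{equation}
This is clear if $H \cdot f \geq 0$, as the left-hand side is nonnegative.

Suppose that $H \cdot f < 0$, and let $\theta(t) = \max(-c, \min(t,c))$. Since $W \geq 0$ and $W \geq f \cdot u$, we have $\min(W,c) \geq \theta(f \cdot u)$. By \eqref{eq:odd}, the left-hand side of \eqref{eq:pointwise} is therefore at least
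\[
- \frac{H \cdot f}{2}\, \gamma_x\big( \{ u \in N_x : |f \cdot u| < c \} \big).
\]
With respect to $\gamma_x$, the function $f \cdot u$ is a centred Gaussian variable of variance at most $R^2$. The measure above is thus at least $\kappa(c/R)$, and \eqref{eq:pointwise} follows.
\end{proof}

\subsection{A Deficit in the Poincar\'e Inequality}\label{subsec:deficit}

Recall that if a Lipschitz function $w$ on $\R^n$ has coefficients $w_\alpha$ in the orthonormal basis of Hermite polynomials, then
\begin{equation}\label{eq:hermite}
\int_{\R^n} w^2 \dd\gamma = \sum_\alpha w_\alpha^2, \qquad \int_{\R^n} |Dw|^2 \dd\gamma = \sum_\alpha |\alpha|\, w_\alpha^2 .
\end{equation}
For a function $\psi$ on $\R$ with Gaussian mean one, this gives $2 + \int ((\psi')^2 - \psi^2) \rho \dd t \geq 1$, which is the Gaussian Poincar\'e inequality. We need to improve it by exactly the factor lost in Lemma \ref{lem:cost}.

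\begin{prop}\label{prop:deficit}
Let $\tau > 0$, and let $\psi : \R \to \R$ be a Lipschitz function such that
\[
\int_\R \psi \rho \dd t = 1, \qquad \int_\R t \psi \rho \dd t \geq 0, \qquad 0 \leq \psi(t) \leq 2 \left( 1 - \frac{t^+}{\tau} \right)^+ .
\]
Then
\[
2 + \int_\R \big( (\psi')^2 - \psi^2 \big) \rho \dd t \geq \frac{1}{\kappa(\tau)}.
\]
\end{prop}

The proof uses a bound on the quantity
\[
J(\tau) = \int_{-\infty}^\tau \frac{(1-Q)^2}{\rho} \dd t + \int_\tau^\infty \frac{Q^2}{\rho} \dd t - \tau^2 .
\]

\begin{lem}\label{lem:J}
For all $\tau \geq 1$ we have $J(\tau) \leq \kappa(\tau)/(4Q(\tau))$.
\end{lem}

\begin{proof}
Let $T = \kappa/(4Q) = 1/(4Q) - 1/2$. Since $t\rho(t) \leq \rho(1) < 1/4$ for all $t$, we have for $\tau > 0$ that
\begin{equation}\label{eq:Jprime}
J'(\tau) = \frac{1 - 2Q(\tau) - 2\tau\rho(\tau)}{\rho(\tau)} = \frac{2}{\rho(\tau)} \int_0^\tau t^2 \rho(t) \dd t \leq \frac{\tau^2}{4\rho(\tau)}.
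\end{equation}
On the other hand, the elementary bound $Q(\tau) \leq \rho(\tau)/\tau$ gives
\[
T'(\tau) = \frac{\rho(\tau)}{4 Q(\tau)^2} \geq \frac{\tau^2}{4\rho(\tau)}.
\]
So $T - J$ is nondecreasing on $(0,\infty)$, and it remains to check the case $\tau = 1$.

For $t \geq 0$, computing the Gaussian measure of the quadrant $(t,\infty)^2$ in polar co-ordinates gives
\[
Q(t)^2 = \frac{1}{\pi} \int_0^{\pi/4} \exp\left( -\frac{t^2}{2\sin^2\omega} \right) \mathrm{d}\omega .
\]
It follows that
\[
J(0) = 2 \int_0^\infty \frac{Q^2}{\rho} \dd t = 2 \int_0^{\pi/4} \tan\omega \dd\omega = \log 2 .
\]
Using \eqref{eq:Jprime} and the values $\rho(1) > 0.241$ and $Q(1) < 0.159$, we conclude that
\[
J(1) \leq \log 2 + \frac{1}{12\rho(1)} < 1.04 < 1.07 < T(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deficit}]
The hypotheses force $\tau > 1$. Indeed, they imply that
\[
1 \leq \int_\R \left( 1 + \frac{t}{\tau} \right) \psi \rho \dd t \leq \frac{2}{\sqrt{2\pi}} \int_{-\tau}^{\tau} \left( 1 + \frac{t}{\tau} \right) \left( 1 - \frac{t^+}{\tau} \right) \mathrm{d}t = \frac{7\tau}{3\sqrt{2\pi}} < \tau .
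\]

Write $\psi(t) = 1 + \lambda t + \zeta(t)$, where $\lambda = \int t \psi \rho \dd t \geq 0$. The Hermite expansion of $\zeta$ begins in degree two. Hence $\int \zeta \rho \dd t = \int \zeta' \rho \dd t = 0$, and \eqref{eq:hermite} gives
\begin{equation}\label{eq:gap}
2 + \int_\R \big( (\psi')^2 - \psi^2 \big) \rho \dd t = 1 + \int_\R \big( (\zeta')^2 - \zeta^2 \big) \rho \dd t \geq 1 + \frac12 \int_\R (\zeta')^2 \rho \dd t .
\end{equation}
Moreover $\zeta(\tau) \leq -1$, because $\psi(\tau) = 0$ and $\lambda \geq 0$.

Let $\eta = (1-Q)/\rho$ on $(-\infty,\tau)$ and $\eta = -Q/\rho$ on $(\tau,\infty)$. Integration by parts shows that every Lipschitz function $w$ satisfies
\[
w(\tau) - \int_\R w \rho \dd t = \int_\R w' \eta \rho \dd t .
\]
The choice $w(t) = t$ gives $\int \eta \rho \dd t = \tau$, so that $\int (\eta - \tau)^2 \rho \dd t = J(\tau)$. The choice $w = \zeta$ and the Cauchy--Schwarz inequality now give
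\[
1 \leq \zeta(\tau)^2 = \left( \int_\R \zeta' (\eta - \tau) \rho \dd t \right)^2 \leq J(\tau) \int_\R (\zeta')^2 \rho \dd t .
\]
By Lemma \ref{lem:J}, the right-hand side of \eqref{eq:gap} is therefore at least
\[
1 + \frac{1}{2J(\tau)} \geq 1 + \frac{2Q(\tau)}{\kappa(\tau)} = \frac{1}{\kappa(\tau)}. \qedhere
\]
\end{proof}

\subsection{The Inequality in Arbitrary Codimension}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Choose co-ordinates so that $(R, 0, \dots, 0) \in f(\Sigma)$. Then $W(u) \geq R u_1^+$, and hence $0 \leq v(u) \leq (c - R u_1^+)^+$. Let $\psi(u_1)$ be the Gaussian average of $2v/c$ over the variables $u_2, \dots, u_n$. By Lemma \ref{lem:choice}, this function satisfies the hypotheses of Proposition \ref{prop:deficit} with $\tau = c/R$.

The averaging only deletes Hermite coefficients with $|\alpha| \geq 1$. So \eqref{eq:hermite} implies that
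\[
\int_{\R^n} \big( |Dv|^2 - v^2 \big) \dd\gamma \geq \frac{c^2}{4} \int_\R \big( (\psi')^2 - \psi^2 \big) \rho \dd t .
\]
We also have $Wv = cv - v^2$ and $-DW \cdot Dv = |Dv|^2$ almost everywhere. Write $\kappa = \kappa(\tau)$. Propositions \ref{prop:super} and \ref{prop:deficit}, together with \eqref{eq:choice}, yield
\[
\int_N v \dd\nu \geq \frac{c^2}{2} + \int_{\R^n} \big( |Dv|^2 - v^2 \big) \dd\gamma \geq \frac{c^2}{4\kappa}.
\]
Since $\min(W,c) = c - v$, Lemma \ref{lem:cost} now gives
\[
\kappa\, \frac{\A[f]}{2\pi} \leq c\, \nu(N) - \frac{c^2}{4\kappa} \leq \kappa\, \nu(N)^2 .
\]
We divide by $\kappa$ and use \eqref{eq:moments} to obtain $\A[f]/(2\pi) \leq \M[f]^2/(2\pi^3)$, which is \eqref{eq:main1}.
\end{proof}

\section{Surfaces in Four-Dimensional Space}\label{sec:four}

When $n = 4$, we can use a homogeneous test function and truncate without losing any area. We now place the origin at the centre of the smallest closed ball containing $f(\Sigma)$, as Remark \ref{rem:translate} allows. Let $R$ be the radius of this ball, and let $h(u) = \max_\Sigma g_u$ be the support function.

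The mean of $h$ over $S^3$ may be less than $R/2$. The following substitute is enough for our purposes.

\begin{lem}\label{lem:equator}
In suitable orthonormal co-ordinates, the mean of $h$ over the equator $S^2 = S^3 \cap \{u_4 = 0\}$ is at least $R/2$.
\end{lem}

\begin{proof}
As the ball is minimal, its centre is a convex combination $0 = \sum_i \lambda_i y_i$ of points $y_i \in f(\Sigma)$ with $|y_i| = R$. The matrix $Y = \sum_i \lambda_i\, y_i \otimes y_i$ is positive semidefinite with trace $R^2$. The standard deviation of a random variable is at most half its range, so
\[
\frac{h(u) + h(-u)}{2} \geq \sqrt{u \cdot Yu}.
\]

Diagonalise $Y$ with its eigenvalues in decreasing order. Then $Y/R^2$ is a convex combination of the matrices $\Pi_j/j$ for $1 \leq j \leq 4$, where $\Pi_j$ is the projection onto the first $j$ co-ordinates. The means of $\sqrt{u \cdot \Pi_j u / j}$ over $S^2$ are
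\[
\frac12, \qquad \frac{\pi}{4\sqrt2}, \qquad \frac{1}{\sqrt3}, \qquad \frac12
\]
respectively. All of these are at least $1/2$, and the lemma follows from the concavity of the square root.
\end{proof}

For Lipschitz functions $w$ and $z$ on $S^3$, define
\[
\E(w,z) = \fint_{S^3} \left( wz - \frac13 \nabla w \cdot \nabla z \right),
\]
where $\fint$ denotes the mean. The first nonzero eigenvalue of the Laplacian on $S^3$ is $3$, so $\E(z,z) \leq 0$ whenever $z$ has mean zero.

\begin{lem}\label{lem:level}
There exists $c \geq R$ such that the function $z = \min(W,c) - c/2$ on $S^3$ satisfies $\E(z,z) \leq 0$.
\end{lem}

\begin{proof}
The mean of $z$ depends continuously on $c$ and is negative for large $c$. If it is nonnegative for $c = R$, then it vanishes for some $c \geq R$ and we are done.

Otherwise take $c = R$. Since $h \leq \min(W,R)$ on $S^3$, Lemma \ref{lem:equator} gives $\int_{S^2} z \geq 0$. Let $w = |u_4|$. Then $\Delta_{S^3} w + 3w$ is twice the area measure on $S^2$, so $\E(z,w) \geq 0$ and $\E(w,w) = 0$. Choose $\lambda > 0$ so that $z + \lambda w$ has mean zero. Then
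\[
\E(z,z) \leq \E(z + \lambda w, z + \lambda w) \leq 0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Take $c$ and $z$ from Lemma \ref{lem:level}, and let $v(u) = (c|u| - W(u))^+$. Both $v$ and $W$ are homogeneous of degree one, and $\int |u|^2 \dd\gamma = 4$. In polar co-ordinates, inequality \eqref{eq:super} therefore becomes
\[
\int_N v \dd\nu \geq 3\, \E(W,v) = 3\, \E\left( \frac{c}{2} + z, \frac{c}{2} - z \right) = \frac{3c^2}{4} - 3\, \E(z,z) \geq \frac{3c^2}{4}.
\]
Because $c \geq R$, we have $f \cdot u \leq \min(W(u), c|u|) = c|u| - v(u)$. The normal spaces are two-dimensional, and a direct computation gives $\int_N |u| \dd\nu = 2\M[f]/\pi^2$. From \eqref{eq:moments} we obtain
\[
\frac{\A[f]}{2\pi} \leq \frac{2c\, \M[f]}{\pi^2} - \frac{3c^2}{4} \leq \frac{4\, \M[f]^2}{3\pi^4},
\]
which is \eqref{eq:main2}.
\end{proof}

\begin{rem}\label{rem:loss}
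For the unit sphere in $\R^3 \subset \R^n$, the function $W$ is the length of the projection onto $\R^3$, and \eqref{eq:super} holds with equality for every $v$. So nothing is lost in Section \ref{sec:component}. When $n \geq 4$, however, this function is not constant on $S^{n-1}$, and the Poincar\'e inequalities used afterwards are strict for it. A proof of \eqref{eq:minkowski} along these lines would need an additional estimate which singles out three-dimensional convex hulls, and we do not have one.
\end{rem}

\end{document}
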